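\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\be}{\boldsymbol\beta}

\title{A short proof of Pontreau's height bound\\ for points on a curve in $\Gm^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pontreau proved an explicit Dobrowolski-type lower bound for the height of the non-torsion points of a non-torsion curve in $\Gm^2$ defined over $\Q$. We give a short, self-contained proof, which compares the Hilbert function of a point with that of a set of its prime powers. It uses one auxiliary polynomial, one extrapolation and no earlier Lehmer-type bound. It also lowers the exponent of the logarithm from $13$ to $8$ and improves the constant.
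\end{abstract}

\section{Introduction.}

We identify a point $\al$ of $\Gm^n=(\overline\Q^{\,*})^n$ with $(1:\alpha_1:\dots:\alpha_n)\in\PP^n$, and we measure degrees and heights in $\PP^n$. Let $k$ be a number field containing the $\alpha_i$. For each place $v$ of $k$, normalize $|\cdot|_v$ so that it extends the usual or a $p$-adic absolute value of $\Q$. Then
$$
h(\al)=\sum_v\frac{[k_v:\Q_v]}{[k:\Q]}\log\|\al\|_v,
\qquad\text{where }\ \|\al\|_v=\max\{1,|\alpha_1|_v,\dots,|\alpha_n|_v\}.
$$
For $l\ge1$, let $[l]$ be the map $\al\mapsto\al^l=(\alpha_1^l,\dots,\alpha_n^l)$. The height is invariant under conjugation, satisfies $h(\al^l)=l\,h(\al)$, and vanishes exactly at the torsion points. A variety is \emph{torsion} if it is a finite union of torsion cosets of algebraic subgroups.

Write $\omega_\Q(\al)$ for the least degree of a non-zero polynomial with rational coefficients that vanishes at $\al$. Amoroso and David~\cite{AD1} extended Lehmer's problem~\cite{Le} as follows.

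\begin{conj}
On the points of $\Gm^n$ with multiplicatively independent coordinates, the product $\omega_\Q(\al)h(\al)$ is bounded below by a positive number depending only on $n$.
\end{conj}

They proved this up to a power of $\log(3\omega_\Q(\al))$, as Dobrowolski~\cite{Do} had done for $n=1$. In~\cite{AD2} they obtained a similar bound for every point of a variety $V$ that lies on no torsion subvariety of $V$. For $n=2$ their exponent of the logarithm is $143$. Pontreau~\cite[Th\'eor\`eme~2]{Po} sharpened the two-dimensional case and made it explicit.

\begin{thm}[Pontreau]\label{Pthm}
Let $V\subset\Gm^2$ be a non-torsion curve of degree $\omega$, defined and irreducible over $\Q$, and put $\omega'=\max\{\omega,16\}$. Every non-torsion point $\al\in V$ satisfies
$$
h(\al)\ge\frac{1.2\cdot10^{-16}}{\omega}\,\frac{(\log\log\omega')^{11}}{(\log\omega')^{13}}.
$$
\end{thm}

His proof extrapolates twice, along two sets of primes, and then applies a zero estimate. This may produce a curve about which little is known. Two further transcendence arguments deal with that curve. One bounds the normalized height of a non-torsion curve, using Zhang's inequality. The other gives a Dobrowolski bound over cyclotomic fields, for use when the curve is torsion.

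Amoroso and Viada~\cite{AV2} later simplified and improved the results of Amoroso and David in all dimensions. Their method, begun in~\cite{AV1}, combines general estimates for Hilbert functions with an induction on subvarieties. In dimension two their exponent is larger than Pontreau's: it is $18$ in the analogue of Corollary~\ref{Mcor} below.

We give a direct proof of the following statement.

\begin{thm}\label{Mthm}
Under the hypotheses of Theorem~\ref{Pthm},
$$
h(\al)\ge\frac{10^{-13}}{\omega}\,\frac{(\log\log\omega')^{7}}{(\log\omega')^{8}}.
$$
\end{thm}

The ratio of this bound to the previous one exceeds $800(\log\omega')^5/(\log\log\omega')^4>1$. So Theorem~\ref{Mthm} contains Theorem~\ref{Pthm} for every $\omega$.

The proof needs no second extrapolation, no descent or induction on subvarieties, no heights of curves or of subspaces, and no cyclotomic fields. Points with multiplicatively dependent coordinates need no separate treatment. Besides the basic properties of heights and of plane curves, we quote only two results:
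\begin{itemize}
\item the ring of integers of a finite extension of $\Q_p$ has the form $\Z_p[\theta]$ (\cite[III, \S6, Proposition~12]{Se});
\item for $x\ge17$ there are more than $x/\log x$ primes up to $x$ (\cite[Corollary~1]{RS}).
\end{itemize}

The gain carries over to products of heights, for which~\cite[Corollaire~1.1]{Po} has the constant $2\cdot10^{-21}$ and the exponent $13$.

\begin{cor}\label{Mcor}
If $\alpha_1,\alpha_2$ are multiplicatively independent elements of a number field of degree $D$, then
$$
\big(h(\alpha_1)h(\alpha_2)\big)^{1/2}\ge\frac{10^{-17}}{D^{1/2}}(\log3D)^{-8}.
$$
\end{cor}

\section{Outline of the proof.}

Let $R_L$ be the space of polynomials in $\Q[x,y]$ of total degree at most $L$. For a finite set $X\subset\Gm^2$, the \emph{Hilbert function} $H(X,L)$ is the rank of the $\Q$-linear evaluation map
$$
R_L\longrightarrow\prod_{\be\in X}\Q(\be).
$$
It is non-decreasing in $X$ and in $L$. For a single point we write $H(\al,L)$; thus $1\le H(\al,L)\le[\Q(\al):\Q]$.

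We take $X=\{\al^p\mid p\in\Pc\}$ for a set of primes $\Pc$, and estimate the quotient $H(X,L)/H(\al,L)$ in two ways. Let $T$ be an integer of the order of $\log L/\log\log L$.

If $h(\al)$ is small, the quotient is less than $T^3/2$ (Proposition~\ref{upper}). Otherwise there would be enough monomials, \emph{linearly independent on $X$}, to build a polynomial with small coefficients and a zero of order $T$ at $\al$. The Frobenius congruence would force this polynomial to vanish on $X$, which is absurd.

On the other hand, if $\al$ is a non-torsion point of a non-torsion curve $V$, the quotient is at least about $|\Pc|/8$ for a suitable $L$ (Proposition~\ref{lower}). Indeed, either the equations of $X$ of degree at most $L/2$ vanish on half of the curves $[p]V$, or one of these equations meets half of the curves in a finite set. In the first case the contributions of the curves to $H(X,L)$ add up, and in the second those of the points do. This replaces the zero estimate. It involves only the images of the given curve, so no unknown curve has to be studied.

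The two estimates are incompatible when $|\Pc|=6T^3$, and this proves the theorem.

Several ingredients are known, and we reprove them for completeness. Lemma~\ref{fields} and the extrapolation at $p$-th powers go back to Dobrowolski~\cite{Do}. Lemmas~\ref{curves} and~\ref{frob} are versions of results of Amoroso and David~\cite{AD1}. Lemma~\ref{siegel} is an elementary substitute for the Siegel lemma of Bombieri and Vaaler~\cite{BV}, as it is used in~\cite{AD1,Po}. Lemma~\ref{interp} is classical; see~\cite{CP} for a generalization. The idea of expressing the diophantine step as an inequality between Hilbert functions comes from Amoroso and Viada~\cite{AV1,AV2}. Our contribution is Proposition~\ref{lower}, together with the observation that this one comparison gives the whole theorem.

\section{Preliminary results.}

\subsection{Exceptional primes.}

\begin{lem}\label{fields}
Let $k$ be a field, let $\gamma$ be a finite tuple of non-zero elements algebraic over $k$, and put $d=[k(\gamma):k]$. Then $k(\gamma^p)=k(\gamma)$ for all but at most $\log_2d$ primes $p$.
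\end{lem}

\begin{proof}
Suppose that $p\nmid m$ and $k(\gamma^{mp})=k(\gamma^m)$. Then $k(\gamma^p)$ contains the entries of $\gamma^m$ and of $\gamma^p$, hence those of $\gamma$. So if $p_1,\dots,p_t$ are distinct primes with $k(\gamma^{p_i})\ne k(\gamma)$, all the inclusions
$$
k(\gamma)\supset k(\gamma^{p_1})\supset k(\gamma^{p_1p_2})\supset\dots\supset k(\gamma^{p_1\cdots p_t})
$$
are strict. Therefore $2^t\le d$.
\end{proof}

\begin{lem}\label{curves}
Let $V\subset\Gm^2$ be a non-torsion curve of degree $\omega$, defined and irreducible over $\Q$. As $p$ runs through the primes:
\begin{enumerate}
\item $\deg[p]V\le p\omega$ always, and $\deg[p]V\ge\omega$ with at most $\log_2\omega$ exceptions;
\item the $\Q$-irreducible curves $[p]V$ are pairwise distinct.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E=\Q(\xi,\eta)$ be the function field of $V$, where $\xi,\eta$ are the coordinate functions. By symmetry we may assume that $\xi$ is transcendental over $\Q$; then $[E:\Q(\xi)]\le\omega$. The function field of $[p]V$ is identified with $E_p=\Q(\xi^p,\eta^p)$. The map $[p]$ extends to a finite endomorphism of $\PP^2$ given by forms of degree $p$, so the projection formula reads
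\begin{equation}\label{proj}
[E:E_p]\,\deg[p]V=p\omega.
\end{equation}

1. The upper bound follows from~\eqref{proj}. By Lemma~\ref{fields} over $\Q(\xi)$, all but at most $\log_2\omega$ primes satisfy $E=\Q(\xi,\eta^p)=E_p(\xi)$. For these $[E:E_p]\le p$, which gives the lower bound.

2. Suppose that $[p]V=[q]V$ with $p\ne q$, and let $G\in\Q[x,y]$ be an irreducible equation of this curve. There is an isomorphism $\sigma:E_p\to E_q$ taking $(\xi^p,\eta^p)$ to $(\xi^q,\eta^q)$. Define $\rho\in E$ by
\begin{equation}\label{slope}
\frac{d\eta}{\eta}=\rho\,\frac{d\xi}{\xi}.
\end{equation}
Since $\xi$ is transcendental, $G$ involves $y$, so it does not divide its partial derivative $G_y$. Differentiating $G(\xi^p,\eta^p)=0$ and $G(\xi^q,\eta^q)=0$ therefore gives
$$
\rho=-\frac{xG_x}{yG_y}(\xi^p,\eta^p)=-\frac{xG_x}{yG_y}(\xi^q,\eta^q).
$$
Thus $\rho\in E_p\cap E_q$ and $\sigma(\rho)=\rho$.

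If $\rho$ were transcendental, $E$ would be finite over $\Q(\rho)$, and $\sigma$ would show that $[E_p:\Q(\rho)]=[E_q:\Q(\rho)]$. Then $[E:E_p]=[E:E_q]$, and~\eqref{proj} would give $p=q$. So $\rho$ is an algebraic constant.

Choose a place of $E$ at which $\xi$ has order $b>0$, and let $a$ be the order of $\eta$ there. Taking residues in~\eqref{slope} gives $a=\rho b$. Hence $c=\eta^b\xi^{-a}$ satisfies $dc=0$, so it is algebraic over $\Q$. As $\sigma(c^p)=c^q$, we have $p\,h(c)=q\,h(c)$, and so $c^m=1$ for some $m\ge1$. Then $V$ is a union of components of the algebraic subgroup $(y^bx^{-a})^m=1$. This contradicts the assumption that $V$ is not torsion.
\end{proof}

\subsection{Construction of the auxiliary function.}

For a polynomial $F$ with integer coefficients, let $\|F\|$ be the sum of their absolute values. For a multi-index $\lambda$, let $\partial_\lambda=\partial^\lambda/\lambda!$ be the divided derivative. It preserves integrality of coefficients, and $\|\partial_\lambda F\|\le L^{|\lambda|}\|F\|$ if $\deg F\le L$. We say that $F$ \emph{vanishes to order $T$} at a point if all the $\partial_\lambda F$ with $|\lambda|<T$ vanish there.

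The following form of Liouville's inequality serves both in the construction and in the extrapolation.

\begin{lem}\label{liouville}
Let $\be\in\Gm^2$ have coordinates in a number field $k$, let $F\in\Z[x,y]$ have degree at most $L$, and let $M>\|F\|e^{Lh(\be)}$ be an integer. If
$$
|F(\be)|_v\le|M|_v\,\|\be\|_v^L
$$
at every finite place $v$ of $k$, then $F(\be)=0$.
\end{lem}

\begin{proof}
At the infinite places, $|F(\be)|_v\le\|F\|\,\|\be\|_v^L$. If $F(\be)\ne0$, the product formula gives $0\le\log\|F\|-\log M+Lh(\be)$, contrary to the choice of $M$.
\end{proof}

\begin{lem}\label{siegel}
Let $\al\in\Gm^2$, and let $T\ge7$, $L\ge4$ and $B\ge L^2$ be integers with $Lh(\al)\le\log B$. Let $\Ac$ be a set of monomials of degree at most $L$ such that
$$
|\Ac|\ge\tfrac12T^3H(\al,L).
$$
Then some non-zero integer combination $F$ of these monomials vanishes to order $T$ at $\al$ and satisfies $\|F\|<B^2$.
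\end{lem}

\begin{proof}
The values at $\al$ of the integer polynomials of degree at most $L$ form a free abelian group $\Lambda$ of rank $r=H(\al,L)$. Put $M=B^{T-1}$. To each of the $B^{|\Ac|}$ combinations $P$ of $\Ac$ with coefficients in $\{0,\dots,B-1\}$, attach the family
$$
\big(\partial_\lambda P(\al)\bmod M\Lambda\big)_{|\lambda|<T}.
$$
The number of possible families is at most
$$
M^{rT(T+1)/2}=B^{r(T^3-T)/2}<B^{|\Ac|}.
$$
So two combinations have the same family. Let $F$ be their difference. Since $|\Ac|\le\binom{L+2}2\le L^2\le B$, we have $\|F\|<B^2$.

Let $|\lambda|<T$. As $\partial_\lambda F(\al)\in M\Lambda$, we have $|\partial_\lambda F(\al)|_v\le|M|_v\|\al\|_v^L$ at every finite place. Moreover
$$
\|\partial_\lambda F\|\,e^{Lh(\al)}<L^{T-1}B^3\le B^{(T+5)/2}\le M.
$$
Lemma~\ref{liouville} gives $\partial_\lambda F(\al)=0$.
\end{proof}

\subsection{Extrapolation.}

\begin{lem}\label{frob}
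Let $F\in\Z[x,y]$ have degree at most $L$ and vanish to order $T$ at $\al\in\Gm^2$. For every prime $p$ and every place $v\mid p$ of $\Q(\al)$,
$$
|F(\al^p)|_v\le p^{-T}\|\al^p\|_v^L.
$$
\end{lem}

\begin{proof}
Let $\Oc=\Z_p[\theta]$ be the ring of integers of the completion at $v$, and let $f\in\Z_p[t]$ be the monic minimal polynomial of $\theta$. Divide $(1,\alpha_1,\alpha_2)$ by an entry of largest absolute value. This gives $\mathbf a=(a_0,a_1,a_2)\in\Oc^3$ with $|a_0|_v=\|\al\|_v^{-1}$. The form $\Phi=z_0^LF(z_1/z_0,z_2/z_0)$ vanishes to order $T$ at $\mathbf a$, and $\Phi(\mathbf a^p)=a_0^{pL}F(\al^p)$. We must therefore show that $\Phi(\mathbf a^p)\in p^T\Oc$.

Write $\mathbf a=\mathbf A(\theta)$ with $\mathbf A\in\Z_p[t]^3$, and put $\mathbf b=\mathbf A(\theta^p)$. Every $P\in\Z_p[t]$ satisfies $P(t^p)\equiv P(t)^p\pmod p$, so
$$
f(\theta^p)\equiv0\quad\text{and}\quad\mathbf b\equiv\mathbf a^p\pmod{p\Oc}.
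$$
For $|\lambda|<T$, the polynomial $(\partial_\lambda\Phi)(\mathbf A(t))\in\Z_p[t]$ vanishes to order $T-|\lambda|$ at $\theta$. It is thus divisible by $f^{T-|\lambda|}$ in $\Z_p[t]$. Setting $t=\theta^p$ gives $\partial_\lambda\Phi(\mathbf b)\in p^{T-|\lambda|}\Oc$. Hence every term of Taylor's formula
$$
\Phi(\mathbf a^p)=\sum_\lambda\partial_\lambda\Phi(\mathbf b)\,(\mathbf a^p-\mathbf b)^\lambda
$$
lies in $p^T\Oc$.
\end{proof}

\begin{prop}\label{upper}
Let $T\ge7$ and $L\ge4$ be integers with $L^2\le T^T$. Let $\Pc$ be a non-empty set of primes in an interval $[T^3,N]$, let $\al\in\Gm^2$, and put $X=\{\al^p\mid p\in\Pc\}$. If $NLh(\al)\le T\log T$, then
$$
H(X,L)<\tfrac12T^3H(\al,L).
$$
\end{prop}

\begin{proof}
Choose a set $\Ac$ of $H(X,L)$ monomials of degree at most $L$ whose restrictions to $X$ are linearly independent over $\Q$. If the conclusion fails, Lemma~\ref{siegel} applies with $B=T^T$. Let $F$ be the polynomial it provides. For $p\in\Pc$,
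$$
\|F\|\,e^{Lh(\al^p)}<B^3=(T^3)^T\le p^T.
$$
Apply Lemma~\ref{liouville} at $\al^p$, with $k=\Q(\al)$ and $M=p^T$. Its hypothesis holds by Lemma~\ref{frob} at the places above $p$, and by the ultrametric inequality at the other finite places. So $F$ vanishes on $X$, contrary to the choice of $\Ac$.
\end{proof}

\section{A lower bound for the Hilbert function.}

\subsection{Points on two curves.}

\begin{lem}\label{interp}
Let $F,G\in R_K$ be coprime and non-constant, and let $Y\subset\Gm^2$ be a set of common zeros of $F$ and $G$, no two of them conjugate over $\Q$. Then
$$
H(Y,2K)=\sum_{\be\in Y}[\Q(\be):\Q].
$$
\end{lem}

\begin{proof}
The homogenizations $\widetilde F,\widetilde G$ have finitely many common zeros in $\PP^2$. Choose a rational linear form $\ell$ that vanishes at none of them. Modulo $\ell$, the forms $\widetilde F,\widetilde G$ become binary forms with no common zero. Their Sylvester matrix is invertible, so the ideal they generate contains all binary forms of degree at least $\deg F+\deg G-1$.

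For $m>2K$, every rational ternary form of degree $m$ is therefore congruent modulo $(\widetilde F,\widetilde G)$ to $\ell$ times a form of degree $m-1$. Evaluating on $Y$ gives $H(Y,m)\le H(Y,m-1)$. So $H(Y,m)$ is constant for $m\ge2K$. The points of $Y$ define distinct maximal ideals of $\Q[x,y]$. By the Chinese remainder theorem, $R_m\to\prod_{\be\in Y}\Q(\be)$ is onto for large $m$.
\end{proof}

\subsection{The prime powers of a point.}

\begin{prop}\label{lower}
Let $V$, $\omega$ and $\al$ be as in Theorem~\ref{Pthm}. Let $\Pc$ be a set of $2s$ primes, where $s\ge1$ is an integer, and let $N$ be the largest of them. Put $X=\{\al^p\mid p\in\Pc\}$ and $L=2sN\omega$. Then
$$
H(X,L)\ge\tfrac14\,(s-2\log_2L)\,H(\al,L).
$$
\end{prop}

\begin{proof}
We may assume that $s>2\log_2L$. Put $K=L/2=sN\omega$, and let $U$ be the space of polynomials in $R_K$ that vanish on $X$. Let $G_p\in\Q[x,y]$ be an irreducible equation of $[p]V$. There is a subset $\Sc\subset\Pc$ of $s$ primes such that the inclusion $U\subset(G_p)$ holds either for all $p\in\Sc$ or for none. Put
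$$
G=\prod_{p\in\Sc}G_p,\qquad g=\deg G.
$$
By Lemma~\ref{curves}, the $G_p$ are pairwise coprime and
\begin{equation}\label{degG}
(s-\log_2\omega)\,\omega\le g\le K.
\end{equation}

\emph{First case: $U\subset(G_p)$ for all $p\in\Sc$.} Then $U\subset G\cdot R_{K-g}$, so
$$
H(X,L)\ge H(X,K)\ge\binom{K+2}2-\binom{K-g+2}2=\frac{g(2K+3-g)}2\ge\frac{g(L+1)}4.
$$
The multiples of an equation of $V$ vanish at $\al$, so
$$
H(\al,L)\le\binom{L+2}2-\binom{L-\omega+2}2\le\omega(L+1).
$$
Thus $H(X,L)/H(\al,L)\ge g/(4\omega)$. We conclude by~\eqref{degG}, since $\omega\le L^2$.

\emph{Second case: $U\not\subset(G_p)$ for all $p\in\Sc$.} A vector space over $\Q$ is not a finite union of proper subspaces. So some non-zero $F\in U$ is coprime to $G$. The points $\al^p$ with $p\in\Sc$ are common zeros of $F$ and $G$. No two of them are conjugate, because their heights $p\,h(\al)$ are distinct. Put $D=[\Q(\al):\Q]$. Lemmas~\ref{interp} and~\ref{fields} give
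$$
H(X,L)\ge\sum_{p\in\Sc}[\Q(\al^p):\Q]\ge(s-\log_2D)\,D.
$$
As $D\ge H(\al,L)$, it remains to check that $D\le L^2$. Fix $p\in\Sc$. The polynomial $F(x^p,y^p)$ vanishes at the $D$ conjugates of $\al$. It does not vanish identically on $V$, since $G_p\nmid F$. As $V$ is irreducible over $\Q$, B\'ezout's theorem gives $D\le pK\omega\le K^2\le L^2$.
\end{proof}

\section{Proof of the main theorem.}

\subsection{Choice of parameters.}

Put
$$
u=\frac{\log\omega'}{\log\log\omega'},\qquad T=\lfloor11u\rfloor,\qquad s=3T^3,\qquad N_0=35\,T^3\log T.
$$
We have $u\ge e$, hence $T\ge29$ and $17\le N_0\le T^5$. The number of primes up to $N_0$ thus exceeds $N_0/(5\log T)=7T^3$. So we can choose a set $\Pc$ of $2s=6T^3$ primes in $[T^3,N_0]$. As in Proposition~\ref{lower}, put
$$
N=\max\Pc,\qquad L=2sN\omega=6T^3N\omega,\qquad X=\{\al^p\mid p\in\Pc\}.
$$

\begin{fact}\label{param}
We have $L^2\le T^T$.
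\end{fact}

\begin{proof}
First, $L\le6T^8\omega\le T^9\omega$. Next, $T\ge u\ge(\log\omega')^{1/2}$, so $4u\log T\ge2\log\omega'$ and $T^{4u}\ge\omega^2$. Finally, $T\ge11u-1\ge4u+18$, because $7e>19$. Hence $T^T\ge T^{18}\omega^2\ge L^2$.
\end{proof}

\subsection{Conclusion.}

By Fact~\ref{param}, $2\log_2L\le T\log_2T\le T^3$. Proposition~\ref{lower} therefore gives
$$
H(X,L)\ge\tfrac14(3T^3-T^3)H(\al,L)=\tfrac12T^3H(\al,L).
$$
So the conclusion of Proposition~\ref{upper} fails. All its hypotheses other than the one on the height are satisfied, and hence
$$
h(\al)>\frac{T\log T}{NL}\ge\frac{T\log T}{6T^3N_0^2\,\omega}=\frac1{7350\,\omega\,T^8\log T}.
$$
Now $T\le11u$. Since $\log\log\omega'\ge1$, we also have
$$
\log T\le\log11+\log\log\omega'\le3.4\log\log\omega'.
$$
As $7350\cdot11^8\cdot3.4<5.4\cdot10^{12}$, we obtain
$$
h(\al)>\frac{10^{-13}}{\omega\,u^8\log\log\omega'}=\frac{10^{-13}}{\omega}\,\frac{(\log\log\omega')^7}{(\log\omega')^8}.
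$$
This proves Theorem~\ref{Mthm}, and with it Theorem~\ref{Pthm}.\qed

\section{Proof of Corollary~\ref{Mcor}.}

Following~\cite{AD1,Po}, we balance the two heights by extracting a root. Write $h_i=h(\alpha_i)$, and assume that $0<h_1\le h_2$. Put
$$
A=\lceil h_2/h_1\rceil\le2h_2/h_1,\qquad\be=(\alpha_1,\alpha_2^{1/A}),\qquad\omega=\omega_\Q(\be).
$$
Then $h(\be)\le h_1+h_2/A\le2h_1$ and $[\Q(\be):\Q]\le AD$. For $m=\lfloor\sqrt{2AD}\rfloor$ we have $\dim R_m>AD$, so
$$
\omega\le\sqrt{2AD}\le2\sqrt{Dh_2/h_1}.
$$
The minimal polynomial of $\alpha_1$ shows that $\omega\le D$ as well. Hence $\log\max\{\omega,16\}\le2.53\log3D$.

A rational polynomial of degree $\omega$ vanishing at $\be$ is irreducible over $\Q$. The curve it defines is not torsion, since the coordinates of $\be$ are multiplicatively independent. Theorem~\ref{Mthm} gives
$$
4\sqrt{Dh_1h_2}\ \ge\ \omega\,h(\be)\ \ge\ 10^{-13}(2.53\log3D)^{-8}.
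$$
The corollary follows, because $4\cdot2.53^8<10^4$.\qed

\end{document}
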